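\documentclass[oneside]{amsart}
\usepackage[width=160mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{Problem}{Problem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of complete minimal surfaces with spherical curvature lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

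\begin{document}

\begin{abstract}
We prove that every complete minimal surface in $\R^3$ with a family of spherical curvature lines covers one of genus zero, and we list those of finite topology. This solves a problem of Toro Cardona. In flat three-manifolds the genus is at most one, again up to coverings, and singly periodic tori with $n$ ends exist exactly for $n\ge3$. We also determine which of these tori contain free boundary annuli between two spheres of the family.
\end{abstract}

\maketitle

\section{Introduction}

The constant mean curvature tori with which H. Wente \cite{W86} disproved Hopf's conjecture have a family of curvature lines lying on spheres. Minimal surfaces with this property had been described locally a century earlier by H. Dobriner \cite{D}, and Wente \cite{W92} rewrote that description in terms of the Weierstrass $\wp$ function. They are the source of the free boundary annuli of I. Fern\'andez, L. Hauswirth and P. Mira \cite{FHM}, and of the punctured cylinders without force or torque of T. Hoffmann, A. Sageman-Furnas and G. Szewieczek \cite{HSS}.

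C. A. Toro Cardona \cite{T} asked whether Wente's torus has a minimal counterpart.

\begin{Problem}
Can a complete minimal surface in $\R^3$ with a foliation by spherical curvature lines be a torus with ends?
\end{Problem}

He showed that Wente's parametrizations over non-degenerate lattices do not descend to the quotient by a sublattice, and he left the general question open. We answer it for every topological type.

Surfaces are connected, and planes count as spheres. A minimal immersion is of \emph{Enneper type} if some non-empty open set without umbilics is foliated by spherical arcs of curvature lines. An immersion $X$ \emph{covers} $X_0$ if $X=X_0\circ\varpi$ for a covering map $\varpi$. It is \emph{primitive} if every such $\varpi$ is injective.

\begin{Main}[Theorem \ref{genuszero} and Corollary \ref{embedded}]\label{A}
Let $X:M\to\R^3$ be a complete minimal immersion of Enneper type. Then $M$ is orientable and $X$ covers a primitive immersion of genus zero. Up to similarity, the primitive examples of finite topology are
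\begin{enumerate}
\item Enneper's surface, the catenoid and Bonnet's surfaces;
\item the annuli $\cA_c$, $c>0$, of infinite total curvature;
\item the spheres $\cC_{m,n,c}$ with $n+2$ ends and total curvature $-4\pi(m+n)$, where $m\ne n$ are coprime positive integers and $c>0$.
\end{enumerate}
If $X$ is injective, then it is a catenoid.
\end{Main}

Neither properness nor finite topology is assumed. Thus the answer to the Problem is negative, unless a multiply covered surface is counted as a torus. If it is, then punctured tori occur with $r$ ends exactly for $r\ge3$, and all of them cover some $\cC_{m,n,c}$ (Corollary \ref{covers}). For finite total curvature one does not even need a foliation: a primitive example of positive genus has only finitely many spherical curvature lines (Corollary \ref{finitelymany}).

Genus one does occur modulo a translation. In \cite{T} there is a countable collection of one-parameter families of tori in $\R^3/\vec a$, having $n^2$ ends and total curvature $-4\pi n^2$ for certain integers $n$. We find exactly which $n$ occur, reduce the number of ends to $n$, and prove that no other surface gives a torus in any flat three-manifold. A \emph{flat end} is an end which lifts to an embedded planar end in $\R^3$.

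\begin{Main}[Propositions \ref{tori} and \ref{similar}, Theorem \ref{flat}]\label{B}
For coprime integers with $\frac12<\frac mn<1$ and for $c>0$, there is a complete minimal surface $\cW_{m,n,c}$ of Enneper type whose quotient by a translation $\vec a\ne0$ is a primitive torus with $n$ flat ends and total curvature $-4\pi n$. The only similarities among these surfaces come from $c\leftrightarrow1/c$.

Conversely, let $X:M\to\R^3/\Gamma$ be a complete primitive minimal immersion of Enneper type into a complete flat three-manifold. Then $M$ is the complement of a discrete set in a plane, a cylinder, a M\"obius band, a torus or a Klein bottle. In the last two cases $X$ is, up to similarity, a quotient of some $\cW_{m,n,c}$. If moreover $\Gamma$ consists of translations, then $M$ is the torus $\cW_{m,n,c}/j\vec a$, with $jn$ ends, for some $j\ge1$.
\end{Main}

So primitive singly periodic tori of Enneper type with $n$ ends exist if and only if $n\ge3$. Taken with their least period, they form $\varphi(n)/2$ one-parameter families, where $\varphi$ is Euler's function.

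Free boundary annuli between two spheres are obtained in \cite[Section 8]{T} under a sign condition, for which \cite[Appendix]{T} gives numerical evidence. We prove that condition in the predicted range and show that the range is sharp. A \emph{free boundary piece} is a compact annulus bounded by two curves of the spherical family and orthogonal to their spheres.

\begin{Main}[Theorem \ref{freeboundary}]\label{C}
If $\frac12<\frac mn<\frac23$, then $\cW_{m,n,1}$ has exactly one free boundary piece up to its screw motions. The two spheres have equal radii and different centers. If $\frac23\le\frac mn<1$, then $\cW_{m,n,c}$ has no free boundary piece for any $c$.
\end{Main}

Our starting point is the local theorem of Dobriner and Wente, quoted as Theorem \ref{local}. The individual surfaces in our lists are known. Items (2) and (3) of Theorem \ref{A} belong to Wente's degenerate examples \cite{W92}; compare the Ribaucour transforms of the catenoid in \cite{CFT}. The $\cW_{m,n,c}$ are the surfaces of \cite{T}. From \cite{T} we also borrow the use of convexity and of the heat equation in the rhombic period problem. The equation for that problem had been studied earlier by C.-S. Lin and C.-L. Wang \cite{LW}, for Green functions on tori, and by A. Bobenko, T. Hoffmann and A. Sageman-Furnas \cite[Section 5]{BHS}, for isothermic tori. We claim no novelty for Lemma \ref{curve}, which solves it.

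Section \ref{S2} introduces the model surfaces and their periods. In Section \ref{S3} we study the real period and construct the tori. In Section \ref{S4} we show that every identification in a complete surface is induced by an isometry of the parameter plane. Theorems \ref{A} and \ref{B} are completed in Section \ref{S5}. Section \ref{S6} proves Theorem \ref{C}, using a sign that is computed in the Appendix.

\section{Geometrical considerations}\label{S2}

Near a non-umbilic point, a minimal immersion $X$ has a conformal coordinate $z=u+iv$ in which $I=\rho^2|dz|^2$ and $II=-du^2+dv^2$. Let $g$ be the stereographic projection of the unit normal $N$. Then
\begin{equation}\label{weierstrass}
X=\Re\int\Phi\,dz,\qquad
\Phi=\Big(\frac12\big(g^{-1}-g\big),\frac i2\big(g^{-1}+g\big),1\Big)\phi,\qquad \phi=\frac g{g'},
\end{equation}
and
\begin{equation}\label{rho}
\rho=\frac{1+|g|^2}{2|g'|}=\frac{|\phi|}2\big(|g|+|g|^{-1}\big).
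\end{equation}
Let $S$ be the Schwarzian derivative of $g$. The functions $(g')^{-1/2}$ and $g(g')^{-1/2}$ solve $y''=-\frac12Sy$, so $\rho_{zz}=-\frac12S\rho$. We record the imaginary part of this identity, and the expression of $S$ in terms of $\phi$:
\begin{equation}\label{schwarz}
\rho_{uv}=\rho\Im S,\qquad S=\frac{\phi'^2-1-2\phi\phi''}{2\phi^2}.
\end{equation}
The curves on which $u$ is constant are called $v$-lines. The following criterion is classical.

\begin{lem}\label{criterion}
A $v$-line is spherical if and only if there are real constants $\theta,h$ such that
\begin{equation}\label{riccati}
\rho_u\sin\theta=h\rho^2+\cos\theta
\end{equation}
along it. The sphere has radius $1/|h|$ and meets the surface at the angle $\theta$. The line is planar if and only if $S$ is real along it.
\end{lem}

\begin{proof}
For constant $\theta$, the field $\nu=\sin\theta\,X_u/\rho+\cos\theta\,N$ satisfies $\nu_v=\rho^{-2}(\rho_u\sin\theta-\cos\theta)X_v$. So \eqref{riccati} says that $\nu_v=hX_v$. In that case the line lies on the sphere with center $X-\nu/h$, or in a plane normal to $\nu$ if $h=0$. Conversely, by Joachimsthal's theorem the unit normal of a sphere containing the line is such a field $\nu$. Finally, \eqref{riccati} holds with $h=0$ exactly when $\rho_u$ is constant on the line, and we apply \eqref{schwarz}.
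\end{proof}

\begin{defn}\label{models}
A \emph{planar model} is the immersion $\Psi:\C\to\R^3$ given by \eqref{weierstrass} with $g=z$ (Enneper's surface) or $g=e^z+b$ (the catenoid if $b=0$, a Bonnet surface if $b>0$). For these we put $\Omega=\C$.

Let $\wp$ be a Weierstrass function with real invariants, possibly degenerate, and let $L$ be its group of poles. Let $c>0$, and let $\mu\in\C$ satisfy $\wp(\mu)\in\R$ and $\wp'(\mu)\in\R\setminus\{0\}$. The \emph{Wente model} $\Psi=\Psi_{L,\mu,c}$ is given on $\Omega=\C\setminus L$ by \eqref{weierstrass} with
\begin{equation}\label{data}
g(z)=c\,e^{2\zeta(\mu)z}\frac{\sigma(\mu-z)}{\sigma(\mu+z)},\qquad
\phi(z)=\frac{\wp(z)-\wp(\mu)}{\wp'(\mu)}.
\end{equation}
\end{defn}

The addition formula for $\zeta$ shows that $g/g'=\phi$ in \eqref{data}. Since $g(0)=c$, only the class of $\mu$ modulo $L$ matters. Replacing $(L,\mu)$ by $(\lambda L,\lambda\mu)$, with $\lambda\in\R\setminus\{0\}$, dilates the surface by $\lambda^2$.

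\begin{thm}[Dobriner \cite{D}; Wente {\cite[Theorems 4.1--4.3]{W92}}; see {\cite[Section 2.2]{FHM}}]\label{local}
The $v$-lines of every model are spherical. Every minimal surface of Enneper type in $\R^3$ has, after a similarity, an open piece in common with a model.
\end{thm}

In these references the scale is fixed by $\wp'(\mu)=-\frac14$, and surfaces with planar curvature lines are set aside. For the latter, $S$ is a real constant by Lemma \ref{criterion}. After a real or imaginary rescaling of $z$, the map $g$ is then a M\"obius function of $z$ or of $e^z$. A rotation of $\R^3$ makes that function affine, and we arrive at the planar models.

For a Wente model, the differential equation of $\wp$ and \eqref{schwarz} give
\begin{equation}\label{cubic}
\phi'^2=P(\phi),\qquad P(x)=1+qx+px^2-\kappa x^3,\qquad S=\kappa\phi-\frac p2,
\end{equation}
with real constants
\begin{equation}\label{constants}
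q=\frac{2\wp''(\mu)}{\wp'(\mu)},\qquad p=12\wp(\mu),\qquad \kappa=-4\wp'(\mu)\ne0.
\end{equation}
The function $g$ has simple zeros on $\mu+L$ and simple poles on $-\mu+L$. Its local degree is three at the points of $L$ and one elsewhere. Moreover $g(\bar z)=\ol{g(z)}$ and $g(z)g(-z)=c^2$.

After rescaling there are five cases.
\begin{itemize}
\item[I.] $L=\{0\}$, $\wp=z^{-2}$ and $g=c\,e^{2z}\dfrac{1-z}{1+z}$. This is the annulus $\cA_c$.
\item[II.] $L=i\pi\Z$, $\wp=\frac13+\sinh^{-2}z$ and $g=c\,e^{2kz}\dfrac{\cosh z-k\sinh z}{\cosh z+k\sinh z}$, with $k=\coth\mu>0$, $k\ne1$.
\item[III.] $L=\pi\Z$, $\wp=-\frac13+\sin^{-2}z$ and $g=c\,e^{2kz}\dfrac{\cos z-k\sin z}{\cos z+k\sin z}$, with $k=\cot\mu>0$.
\item[IV.] $L=\pi\Z+i\pi\tau\Z$ is rectangular, with $\tau>0$.
\item[V.] $L=L_\tau=\ell_+\Z+\ell_-\Z$ is rhombic, with $\ell_\pm=\frac\pi2(1\pm i\tau)$, $\tau>0$ and $0<\mu<\frac\pi2$.
\end{itemize}
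Indeed, in cases I--III the numbers $\mu$, $\coth\mu$ and $\cot\mu$, respectively, are real rational expressions in $\wp(\mu)$ and $\wp'(\mu)$, and $\lambda=-1$ changes their sign. In case V the cubic $4x^3-g_2x-g_3$ has the single real root $\wp(\frac\pi2)$. So $\wp'(\mu)^2>0$ forces $\wp(\mu)>\wp(\frac\pi2)$, and $\wp$ takes each such value on $(0,\frac\pi2)$, where $\wp'<0$.

\begin{prop}\label{complete}
Every model is a complete minimal immersion of $\Omega$. A Wente model has a flat end at each $\ell\in L$, with non-vertical limit normal $g(\ell)$. Up to a translation it is given by
\begin{equation}\label{explicit}
\Psi_1+i\Psi_2=\frac{\ol{G_-}-G_+}2,\qquad
\Psi_3=\frac4\kappa\Re\big(\zeta(z)+\wp(\mu)z\big),\qquad
G_\pm=-\frac{g^{\pm1}}\kappa\Big(2\,\frac{\phi'\pm1}\phi\pm q\Big).
\end{equation}
\end{prop}

\begin{proof}
For the planar models, $\Phi$ is entire and $\rho$ has a positive lower bound. For a Wente model, \eqref{cubic} gives
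\[
\Big(g^{\pm1}\frac{\phi'\pm1}\phi\Big)'
=g^{\pm1}\Big(\frac{1-\phi'^2}{\phi^2}+\frac{\phi''}\phi\Big)
=-\frac{g^{\pm1}}2\Big(\kappa\phi+\frac q\phi\Big).
\]
Hence $G_\pm'=g^{\pm1}\phi$, which proves \eqref{explicit}. The functions $g^{\pm1}\phi$ are holomorphic on $\Omega$ and have no common zero, so $\Psi$ is an immersion. At $\ell\in L$ the primitive of $\Phi$ is meromorphic with a simple pole, so $\ell$ is a flat end.

In cases I--III, $\phi$ tends to a root of $P$ at the ends of $\C/L$, and $P(0)\ne0$. So in all cases $\rho\ge|\phi|$ has a positive lower bound outside small discs of fixed radius around $\pm\mu+L$. These discs are uniformly separated, so unbounded paths have infinite length. A bounded divergent path tends to a flat end and has infinite length too.
\end{proof}

We use the normalization \eqref{explicit} from now on. For planar models we choose the primitives of $g^{\pm1}\phi$ and $\phi$ to be real on $\R$. Then every model satisfies
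\begin{equation}\label{mirror}
\Psi(\bar z)=(\Psi_1,-\Psi_2,\Psi_3)(z).
\end{equation}

Since $\phi$ is $L$-periodic, a Wente model has \emph{period homomorphisms} $\chi:L\to\C^*$ and $\delta:L\to\R$, defined by
\[
g(z+\ell)=\chi(\ell)g(z),\qquad \Psi_3(z+\ell)=\Psi_3(z)+\delta(\ell).
\]

\begin{lem}\label{screw}
We have $\chi(\bar\ell)=\ol{\chi(\ell)}$ and $\delta(\bar\ell)=\delta(\ell)$. In particular $|\chi|=1$ and $\delta=0$ on $L\cap i\R$. If $|\chi(\ell)|=1$, then $\Psi(z+\ell)$ is obtained from $\Psi(z)$ by the rotation of angle $\arg\chi(\ell)$ about the $x_3$-axis, followed by the translation $\delta(\ell)e_3$.
\end{lem}

\begin{proof}
The first claims follow from $g(\bar z)=\ol{g(z)}$ and \eqref{mirror}. If $|\chi(\ell)|=1$, then translation by $\ell$ multiplies both $G_+$ and $\ol{G_-}$ by $\chi(\ell)$.
\end{proof}

\section{Construction}\label{S3}

In cases III--V we have $L\cap\R=\pi\Z$. We first show that this period never closes. In case V let $\vartheta_1$ be the Jacobi theta function with nome $ie^{-\pi\tau/2}$, and put
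\[
U(x)=\zeta(x)-\frac2\pi\zeta\Big(\frac\pi2\Big)x=\frac{\vartheta_1'(x)}{\vartheta_1(x)}.
\]
Writing $\sigma$ in terms of $\vartheta_1$ gives $g(z)=c\,e^{2U(\mu)z}\vartheta_1(\mu-z)/\vartheta_1(\mu+z)$. By the quasi-periodicity of $\vartheta_1$ \cite[Chapter XXI]{WW},
\begin{equation}\label{multipliers}
\chi(\pi)=e^{2\pi U(\mu)},\qquad \chi(\ell_\pm)=e^{2U(\mu)\ell_\pm\pm4i\mu},\qquad g\Big(\frac\pi2\Big)=-c\,e^{\pi U(\mu)}.
\end{equation}

\begin{prop}[Cf. {\cite[Sections 2 and 3]{T}}]\label{realperiod}
Consider a model in case III, IV or V with $|\chi(\pi)|=1$. Then it is in case V, $U(\mu)=0$, and $\delta(\pi)>0$.
\end{prop}

\begin{proof}
In case III, $\chi(\pi)=e^{2\pi k}>1$. In case IV, $\wp$ maps the lines $\R$ and $\R+i\pi\tau/2$ to disjoint intervals of $\R\cup\{\infty\}$, so it omits $\wp(\mu)$ on one of them. On that line $1/\phi$ is real, continuous and of one sign, and it vanishes only at lattice points. Its integral over a period is $\log|\chi(\pi)|$, which is therefore non-zero.

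In case V, $U$ is real on $\R$, so \eqref{multipliers} gives $U(\mu)=0$. On $(0,\frac\pi2)$ we have $U''=-\wp'>0$, and $U(\frac\pi2)=0$. Hence $U'(\mu)<0$. Since $\kappa>0$, \eqref{explicit} gives $\delta(\pi)=-4\pi U'(\mu)/\kappa>0$.
\end{proof}

\begin{lem}\label{curve}
If $0<\mu\le\frac\pi4$, then $U(\mu)\ne0$ for all $\tau>0$. If $\frac\pi4<\mu<\frac\pi2$, then $U(\mu)=0$ for exactly one value $\tau=\tau(\mu)$. The function $\tau(\mu)$ is smooth, with positive derivative.
\end{lem}

\begin{proof}
Put $t=\pi\tau/8$. Up to a factor independent of $x$, the series of $\vartheta_1(x)$ is
\[
\sum_{k>0\text{ odd}}e^{-k^2t}\sin\frac{k\pi}4\sin kx
=\frac18\sqrt{\frac\pi t}\sum_{j\in\Z}(-1)^j\Big(e^{-(x-\frac\pi4-j\pi)^2/4t}-e^{-(x+\frac\pi4-j\pi)^2/4t}\Big),
\]
where the equality is Poisson's summation formula. This function solves the heat equation, so
\begin{equation}\label{burgers}
U_t=U_{xx}+2UU_x.
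\end{equation}
Fix $x\in(0,\frac\pi2)$. At a zero of $t\mapsto U(x,t)$ we have $U_t=-\wp'(x)>0$. So there is at most one zero, and there $U$ passes from negative to positive values. The left-hand series gives $U\to\cot x>0$ as $t\to\infty$. As $t\to0$ the Gaussian centered at $\frac\pi4$ dominates the right-hand series, so $2tU\to\frac\pi4-x$.

Hence there is exactly one zero if $x>\frac\pi4$, and $U>0$ for all $t$ if $x<\frac\pi4$. By continuity $U(\frac\pi4,t)\ge0$ for all $t$, which excludes a zero at $x=\frac\pi4$. Finally, $U_x<0<U_t$ at each zero, and the implicit function theorem applies.
\end{proof}

The parameter $s$ of \cite{T} is $4\mu/\pi$. Its range is therefore exactly $(1,2)$, as a figure there suggested.

\begin{defn}
For coprime positive integers with $\frac12<\frac mn<1$ and for $c>0$, the surface $\cW_{m,n,c}$ is the Wente model with $\mu=\frac{\pi m}{2n}$ and $L=L_{\tau(\mu)}$. We put $\vec a=\frac12\gcd(2,n)\,\delta(\pi)e_3$, which is non-zero by Proposition \ref{realperiod}.
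\end{defn}

\begin{prop}\label{tori}
For $\cW_{m,n,c}$ we have $\delta(\ker\chi)e_3=\Z\vec a$. For $j\ge1$, the group
\[
\Lambda_j=\{\ell\in\ker\chi:\delta(\ell)e_3\in j\Z\vec a\}
\]
has index $jn$ in $L$. The induced immersion $\Omega/\Lambda_j\to\R^3/j\vec a$, denoted by $\cW_{m,n,c}/j\vec a$, is a complete torus with $jn$ flat ends and total curvature $-4\pi jn$.
\end{prop}

\begin{proof}
Let $\ell=k_+\ell_++k_-\ell_-$. By \eqref{multipliers} and Lemma \ref{screw},
\[
\chi(\ell)=e^{2\pi i(k_+-k_-)m/n},\qquad \delta(\ell)=\tfrac12(k_++k_-)\delta(\pi).
\]
So $\ker\chi$ is defined by $k_+\equiv k_-\pmod n$ and has index $n$. On it, $k_++k_-$ ranges over $2\Z+n\Z$. This proves the first two claims, and $\Psi$ descends by Lemma \ref{screw}. The ends are the points of $L/\Lambda_j$. The zeros of $g$ are simple and form the set $(\mu+L)/\Lambda_j$, so $g$ has degree $jn$ on $\C/\Lambda_j$.
\end{proof}

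The tori of \cite{T} are the quotients $\Omega/nL$, which are $n$-sheeted coverings of $\Omega/\Lambda_1$.

\section{Symmetry analysis}\label{S4}

A complete surface could a priori close up through rotations or reflections of the parameter plane, including ones that exchange the two families of curvature lines. The next lemma excludes this.

\begin{lem}\label{translations}
Let $\Psi$ be a model and let $T$ be a Euclidean isometry of $\C$ preserving $\Omega$. Then $\Psi\circ T-\Psi$ is constant if and only if $T$ is a translation by a period of $g$. For a Wente model the periods of $g$ form the group $\ker\chi$.
\end{lem}

\begin{proof}
A period of $g$ is a period of $\Phi$, which gives one implication. For a Wente model such a period preserves the critical set $L$ of $g$, and so it lies in $\ker\chi$.

Suppose that $\Psi\circ T-\Psi$ is constant. Note that $g=\Phi_3/(\Phi_1-i\Phi_2)=-(\Phi_1+i\Phi_2)/\Phi_3$.

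If $T(z)=\epsilon z+\ell$, then $\epsilon\,\Phi\circ T=\Phi$. Hence $g\circ T=g$ and $\epsilon\,\phi\circ T=\phi$. The logarithmic derivative of the first identity gives $\phi\circ T=\epsilon\phi$, so $\epsilon^2=1$. If $\epsilon=-1$, then $g$ is even about $\ell/2$ and has even local degree there. But its local degrees are one or three. So $\epsilon=1$.

If $T(z)=\epsilon\bar z+\ell$, then $\ol{\epsilon\,\Phi\circ T}=\Phi$. Hence
\[
\ol{g\circ T}=-1/g,\qquad \ol{\phi\circ T}=\epsilon\phi.
\]
The first identity is false for $g=z$. In the other cases its logarithmic derivative gives $\ol{\phi\circ T}=-\bar\epsilon\phi$, so $\epsilon=\pm i$. Its Schwarzian derivative then gives $\ol{S\circ T}=-S$. This is false for $g=e^z+b$, where $S=-\frac12$. For a Wente model it reads $\kappa(1+\epsilon)\phi=p$ by \eqref{cubic}, which is false because $\phi$ is not constant.
\end{proof}

Let $\Gamma$ be a discrete group of isometries acting freely on $\R^3$, possibly trivial. For a model $\Psi$, let $H$ be the group of Euclidean isometries $T$ of $\C$ such that $T(\Omega)=\Omega$ and $\Psi\circ T=A_T\circ\Psi$ for some $A_T\in\Gamma$. As $\Psi(\Omega)$ lies in no plane, $A_T$ is unique and $T\mapsto A_T$ is a homomorphism.

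\begin{thm}\label{covering}
The group $H$ is discrete and acts freely on $\C$, and the induced immersion $\hat\Psi:\Omega/H\to\R^3/\Gamma$ is primitive. Every complete minimal immersion of Enneper type into a complete flat three-manifold covers, up to similarity, one of these immersions $\hat\Psi$.
\end{thm}

\begin{proof}
Each $T\in H$ preserves $II=-\Re dz^2$ up to sign, so its linear part has finite order. If $T$ has a fixed point in $\C$, then $T$ and $A_T$ have finite order. Then $A_T$ has a fixed point, so it is the identity. By Lemma \ref{translations}, $T$ is a translation, and hence the identity. Thus $H$ acts freely. The map $\Omega\to\R^3/\Gamma$ is locally injective and $H$-invariant, so an element of $H$ close to the identity has a fixed point. Thus $H$ is discrete.

Let $X:M\to\R^3/\Gamma$ be complete and of Enneper type. Lift it to $\tilde X:\tilde M\to\R^3$, where $\tilde M$ is the universal cover. By Theorem \ref{local} we may assume, after a similarity which conjugates $\Gamma$, that $\tilde X$ shares an open piece with a model $\Psi$. Both $\tilde M$ and the universal cover of $(\Omega,\rho^2|dz|^2)$ are complete, simply connected and real analytic. An isometry between connected open subsets of two such manifolds extends to a global isometry \cite[Chapter VI, Corollary 6.4]{KN}. So there is a Riemannian covering $\mathbf z:\tilde M\to\Omega$ with $\tilde X=\Psi\circ\mathbf z$ on an open set, and everywhere by analyticity.

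Let $\gamma$ be a deck transformation of $\tilde M\to M$, so that $\tilde X\circ\gamma=A\circ\tilde X$ with $A\in\Gamma$. The Gauss curvature is $K=-\rho^{-4}$, so $\gamma$ preserves the flat metric $\sqrt{-K}\,I=|d\mathbf z|^2$. Hence $\mathbf z\circ\gamma=T\circ\mathbf z$ for a Euclidean isometry $T$, first locally and then everywhere by analyticity. Since $\mathbf z$ is onto, $T(\Omega)=\Omega$ and $\Psi\circ T=A\circ\Psi$. That is, $T\in H$. So $\mathbf z$ descends to a local isometry $M\to\Omega/H$ through which $X$ factors. It is a covering because $M$ is complete.

Finally, suppose that $\hat\Psi=X\circ\varpi$ for a covering $\varpi:\Omega/H\to M$. Then $M$ and $\Omega$ have the same universal cover, and we can apply the last paragraph to the projection $\mathbf z$ of that cover onto $\Omega$. The resulting map $M\to\Omega/H$ is a left inverse of $\varpi$. So $\varpi$ is injective.
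\end{proof}

\begin{prop}\label{similar}
The surfaces $\cW_{m,n,c}$ and $\cW_{m',n',c'}$ are similar if and only if $(m',n')=(m,n)$ and $c'=c^{\pm1}$.
\end{prop}

\begin{proof}
The substitution $(z,c)\mapsto(-z,1/c)$ changes $g$ into $1/g$, which rotates the surface.

Conversely, let $\Psi'\circ T=A\circ\Psi$, where $A$ is a similarity, $T$ is a diffeomorphism, and primes refer to the second surface. As in the proof above, $T$ is a similarity of $\C$ which maps $L$ onto $L'$ and preserves the pair of coordinate directions. Also $N'\circ T=QN$ for some $Q\in O(3)$. The limit normals $g(L)$ form a regular $n$-gon on the circle $|g|=c$, and $n\ge3$. Hence $n'=n$ and $c'=c^{\pm1}$.

The linear part of $T$ maps the shortest lattice vectors on the two axes, $\pm\pi$ and $\pm i\pi\tau$, to those of $L'$. So it maps $\ell_+$ to one of $\pm\ell'_+,\pm\ell'_-$. The corresponding rotations of the normal are conjugate by $Q$. Therefore $\cos\frac{2\pi m}n=\cos\frac{2\pi m'}n$, and $m'=m$.
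\end{proof}

\section{Classification}\label{S5}

Consider case II with $k=m/n$ in lowest terms. Then $\chi(i\pi)=e^{2\pi im/n}$, so $\Psi$ descends to $\Omega/in\pi\Z$ by Lemma \ref{screw}. We call this surface $\cC_{m,n,c}$. In the coordinate $w=e^{2z/n}$, and up to a real factor in $\phi\,dz$, its data are
\[
g=c\,w^m\,\frac{(n-m)w^n+n+m}{(n+m)w^n+n-m},\qquad
\phi\,dz=\bigg[\Big(\frac{w^n+1}{w^n-1}\Big)^2-\frac{m^2}{n^2}\bigg]\frac{dw}w.
\]
It has $n$ flat ends at $w^n=1$ and two ends with vertical normal at $w=0,\infty$. The degree of $g$ is $m+n$.

\begin{thm}\label{genuszero}
Up to similarity, every complete minimal immersion $M\to\R^3$ of Enneper type covers a primitive immersion $\Omega/H\to\R^3$ induced by a model, where $H$ is trivial or is generated by one imaginary translation. In particular $M$ is orientable and $\Omega/H$ has genus zero. The surfaces $\Omega/H$ of finite topology are those listed in Theorem \ref{A}.
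\end{thm}

\begin{proof}
Apply Theorem \ref{covering} with $\Gamma$ trivial. By Lemma \ref{translations}, $H$ consists of periods of $g$. For Enneper's surface there are none except $0$. For $g=e^z+b$ they form the group $2\pi i\Z$, and $\Psi(z+2\pi i)=\Psi(z)-2\pi b\,e_2$. So $H$ is trivial unless $b=0$.

For a Wente model, Lemma \ref{screw} gives $H=\ker\chi\cap\ker\delta$, and this group is invariant under conjugation. If $\ell\in H$, then $\ell+\bar\ell\in H\cap\R$. But $H\cap\R=\{0\}$. This is clear in cases I and II, and it follows from Proposition \ref{realperiod} in the others. So $H\subset i\R$.

It follows that $\Omega/H$ is a domain in $\C$ or $\C^*$. In cases III--V the set $L/H$ is infinite, so there are infinitely many ends. The same holds in case II when $k$ is irrational, since $\chi(i\pi)=e^{2\pi ik}$ and then $H$ is trivial. The remaining cases are $\cA_c$ and $\cC_{m,n,c}$. The total curvature of $\cA_c$ is infinite because $g$ has an essential singularity at $\infty$.
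\end{proof}

\begin{cor}\label{covers}
Let $\gamma\ge1$. Some compact Riemann surface of genus $\gamma$ with $r$ punctures has a complete conformal minimal immersion of Enneper type into $\R^3$ if and only if $r\ge3$. Every such immersion is a finite covering, of degree at least two, of some $\cC_{m,n,c}$. Its total curvature is at most $-24\pi$, and a torus attains this value.
\end{cor}

\begin{proof}
Let $M$ be such a surface. Coverings of $\C$ and $\C^*$ have genus zero, so $\Omega/H$ is hyperbolic. Since $M$ has finite hyperbolic area, the covering $M\to\Omega/H$ has finite degree $d\ge2$, and $\Omega/H$ has finite topology. So $\Omega/H$ is some $\cC_{m,n,c}$. Then $r\ge n+2\ge3$, and the total curvature is $-4\pi d(m+n)\le-24\pi$. Equality holds for the double covering $y^2=w(w^2-1)$ of $\cC_{1,2,c}$, which is branched only at the four ends.

Conversely, let $r\ge3$ and $d=2\gamma-2+r$. The surface $\cC_{2,1,c}$ is a sphere with three punctures. Take its covering of degree $d$ with monodromies $(1\,2\,\cdots\,d)$ and $(1\,2\,\cdots\,2\gamma+1)$ around two of them. The product of these permutations is the $d$-cycle
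\[
(1,3,\dots,2\gamma+1,\ 2,4,\dots,2\gamma,\ 2\gamma+2,2\gamma+3,\dots,d).
\]
So the covering has $1+(d-2\gamma)+1=r$ punctures and Euler characteristic $-d$. Its genus is $\gamma$.
\end{proof}

\begin{cor}\label{embedded}
The catenoid is the only injective complete minimal immersion of Enneper type into $\R^3$.
\end{cor}

\begin{proof}
Such an immersion is one of the surfaces $\Omega/H$. Two ends of finite total curvature with non-parallel limit normals intersect, since their rescaled traces on large spheres converge to distinct great circles \cite{JM}. In cases II--V we therefore have $g(L)\subset\{c,-1/c\}$. So the group $\chi(L)$ has at most two elements and lies in $\{\pm1\}$.

This excludes cases III and IV by Proposition \ref{realperiod}. In case V it forces $U(\mu)=0$, and then $\chi(\ell_+)=e^{4i\mu}\ne\pm1$ by Lemma \ref{curve}. In case II it forces $k\in\Q$, but $\cC_{m,n,c}$ has both vertical and non-vertical limit normals.

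There remain Enneper's surface, Bonnet's surfaces and $\cA_c$, for which $H$ is trivial. By \eqref{mirror} it suffices to find a non-real zero of $\Psi_2$. For Enneper's surface, $z=i\sqrt3$ is one. For Bonnet's surfaces, $\Psi_2=-\frac12e^u(\sin v+o(1))$ as $u\to+\infty$ with $v$ bounded. For $\cA_c$ we have $G_+'=-\frac c2e^{2z}(1-1/z)^2$ and $G_-'=-\frac1{2c}e^{-2z}(1+1/z)^2$, so $\Psi_2=\frac c8e^{2u}(\sin2v+o(1))$. In both cases $\Psi_2$ changes sign in the upper half-plane.
\end{proof}

\begin{cor}\label{finitelymany}
A non-flat complete minimal surface of finite total curvature in $\R^3$ with infinitely many spherical curvature lines covers Enneper's surface, the catenoid or some $\cC_{m,n,c}$.
\end{cor}

\begin{proof}
By Theorem \ref{genuszero} it is enough to show that the surface is of Enneper type. We may assume that it is orientable and, reversing the normal if necessary, that infinitely many of the lines are $v$-lines. By Lemma \ref{criterion}, a $v$-line is spherical exactly when $1,\rho_u,\rho^2$ are linearly dependent on it. By analyticity, this means that the Wronskian
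\[
W=\rho_{uv}(\rho^2)_{vv}-\rho_{uvv}(\rho^2)_v
\]
vanishes on it. This function is unchanged by $z\mapsto\pm z+\text{const}$, so it is well defined off the umbilics.

By Osserman's theorem \cite[\S9]{O}, the surface is a punctured algebraic curve on which $g$ and $dz^2$ are rational. Write $dz^2=f\,dg^2$ with $f$ rational. Off a finite set, $\partial_z=f^{-1/2}\partial_g$ and $\rho=\frac12(1+|g|^2)|f|^{1/2}$, so $W$ is semialgebraic. If $W\not\equiv0$, its zero set is a finite union of points and connected analytic arcs \cite[Chapter 2]{BCR}. A spherical $v$-line contains a subarc of one of these arcs, and so the whole arc by analyticity. Then there are only finitely many such lines. Hence $W\equiv0$, and every $v$-line is spherical.
\end{proof}

\begin{thm}\label{flat}
Let $X:M\to\R^3/\Gamma$ be a complete primitive minimal immersion of Enneper type. Then $M$ is conformally a complete flat surface minus a discrete set. If that flat surface is compact, then $X$ is a quotient of some $\cW_{m,n,c}$, up to similarity. If in addition $\Gamma$ consists of translations, then $M=\Omega/\Lambda_j$ for some $j\ge1$. All the tori $\cW_{m,n,c}/j\vec a$ are primitive.
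\end{thm}

\begin{proof}
By Theorem \ref{covering}, $M=\Omega/H$, which is the complement of a discrete set in the flat surface $\C/H$. Suppose that $\C/H$ is compact. Then the translations in $H$ form a lattice $\Lambda$, and $\rho$ is $\Lambda$-periodic. This excludes the planar models, for which $\rho$ is continuous and unbounded on $\C$. Since $\Lambda$ preserves $L$, it is a subgroup of $L$ of finite index.

For $\ell\in\Lambda$, \eqref{rho} gives $|\chi(\ell)g|+|\chi(\ell)g|^{-1}=|g|+|g|^{-1}$ identically, so $|\chi(\ell)|=1$. Hence $|\chi|=1$ on $L$. By Proposition \ref{realperiod} and Lemma \ref{curve}, $\frac\pi4<\mu<\frac\pi2$ and $L=L_{\tau(\mu)}$. Some multiple $k(\ell_+-\ell_-)$, with $k\ge1$, lies in $\Lambda$. By Lemma \ref{screw} and \eqref{multipliers}, its image in $\Gamma$ is the rotation of angle $8k\mu$ about the $x_3$-axis. As $\Gamma$ acts freely, this rotation is trivial. So $\mu\in\pi\Q$, and the model is some $\cW_{m,n,c}$.

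If $\Gamma$ consists of translations, then $H=\{\ell\in\ker\chi:\delta(\ell)e_3\in\Gamma\}$ by Lemmas \ref{translations} and \ref{screw}. Since $H$ has rank two, $\Gamma\cap\Z\vec a=j\Z\vec a$ with $j\ge1$, and $H=\Lambda_j$. Conversely, the choice $\Gamma=j\Z\vec a$ gives $H=\Lambda_j$, so $\cW_{m,n,c}/j\vec a$ is primitive by Theorem \ref{covering}.
\end{proof}

\section{Application}\label{S6}

In this section $\frac\pi4<\mu<\frac\pi2$ and $L=L_{\tau(\mu)}$, so that $\kappa>0$. The lines $u\in\frac\pi2\Z$ run into the ends, and the screw motion $z\mapsto z+\ell_+$ permutes the strips between them transitively. So we consider only $0<u<\frac\pi2$. No $v$-line in this strip is planar. Otherwise $\phi$ would be real on it, by Lemma \ref{criterion} and \eqref{cubic}. Then $\phi(2u-z)=\phi(z)$, and so $2u\in L$. Thus each line lies on a unique sphere, with $h\ne0$ and with center $O(u)$ depending smoothly on $u$. We call the line \emph{orthogonal} if $\cos\theta=0$.

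We will count the orthogonal lines using only real values of $g$. The variables $\phi(z),\phi(w)$ below play the role of the separated variables $s,t$ in \cite{W92,FHM,T}, and the comparison of $P(x)$ with $P(-x)$ is as in \cite[Section 3]{FHM}.

On $(-\mu,\mu)$ we have $1/\phi\le0$, and $g$ decreases from $+\infty$ to $0$. On $(\mu,\pi-\mu)$ we have $\phi>0$, and $g$ decreases from $0$ to $-\infty$. Hence the conditions
\begin{equation}\label{pair}
z\in(\mu,\pi-\mu),\qquad w\in(-\mu,\mu),\qquad g(z)g(w)=-1
\end{equation}
define $z$ as an increasing function of $w$. The map $(z,w)\mapsto\frac12(z+w)$ is a bijection from these pairs onto $(0,\frac\pi2)$.

\begin{lem}\label{orthogonal}
For a pair \eqref{pair}, the line $u=\frac12(z+w)$ is orthogonal if and only if $w\ne0$ and $\phi(z)+\phi(w)=0$.
\end{lem}

\begin{proof}
The zeros and poles of $g'$ are double, and $g'\le0$ on $\R$. So $-1/g'=f^2$, where $f$ is meromorphic and real on $\R$, with simple poles on $L$ and zeros on $-\mu+L$. Put
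\[
R(z,w)=\tfrac12f(z)f(w)\big(1+g(z)g(w)\big).
\]
For $w=\bar z$ we have $\rho=R$ and $\rho_u=R_z+R_w$. By analytic continuation of \eqref{riccati},
\begin{equation}\label{continued}
(R_z+R_w)\sin\theta=hR^2+\cos\theta
\end{equation}
on the whole complex line $z+w=2u$. We evaluate this at the pair \eqref{pair}.

If $w\ne0$, then $R=0$ and $R_z+R_w=-\frac12f(z)f(w)\big(\phi(z)^{-1}+\phi(w)^{-1}\big)$, with $f(z)f(w)\ne0$. By \eqref{continued}, $\cos\theta=0$ exactly when this expression vanishes.

If $w=0$, then $R$ is regular along the complex line, because the zero of $1+g(z)g(w)$ cancels the pole of $f(w)$. Its derivative $R_z-R_w$ along the line is then regular too. However,
\[
R_z=R\,\frac{f'(z)}{f(z)}+\tfrac12f(z)f(w)g'(z)g(w)
\]
has a pole. So $R_z+R_w$ has a pole, and \eqref{continued} forces $\sin\theta=0$.
\end{proof}

Let $r=\phi(\frac\pi2)>0$, the only real root of $P$. For $0<x\le r$ put
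\[
I_1(x)=\int_x^r\frac{d\xi}{\xi\sqrt{P(\xi)}},\qquad I_2(x)=\int_x^\infty\frac{d\xi}{\xi\sqrt{P(-\xi)}}.
\]
Suppose that $z\in(\mu,\pi-\mu)$ and $w\in(-\mu,\mu)$ satisfy $\phi(z)=-\phi(w)=x$. We integrate $g'/g=1/\phi$, using \eqref{cubic} and $g(0)=|g(\frac\pi2)|=c$. This gives
\begin{equation}\label{logs}
\log|g(z)|=\log c+\operatorname{sgn}\big(z-\tfrac\pi2\big)I_1(x),\qquad
\log g(w)=\log c-\operatorname{sgn}(w)I_2(x).
\end{equation}
For $z<\frac\pi2$ and $w>0$ we get $I_2-I_1=\log|g(z)/g(w)|$. Since $\phi'(\mu)=1$, here $z=\mu+x+O(x^2)$ and $w=\mu-x+O(x^2)$ as $x\to0$. As $g$ has a simple zero at $\mu$,
\begin{equation}\label{balance}
\lim_{x\to0}\big(I_2(x)-I_1(x)\big)=0.
\end{equation}

\begin{thm}\label{freeboundary}
If $\frac\pi3\le\mu<\frac\pi2$, then for every $c>0$ the strip $0<u<\frac\pi2$ contains at most one orthogonal line. If $\frac\pi4<\mu<\frac\pi3$ and $c=1$, then it contains exactly two, and their spheres have equal radii and different centers. For $\mu=\frac{\pi m}{2n}$ these two lines bound a compact annulus.
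\end{thm}

\begin{proof}
Define $F$ on $(\mu,\pi-\mu)$ by $F(z)=I_2(\phi(z))+\operatorname{sgn}(z-\frac\pi2)I_1(\phi(z))$. By Lemma \ref{orthogonal} and \eqref{logs}, the orthogonal lines with $w<0$ correspond to the solutions of $F(z)=-2\log c$. Those with $w>0$ correspond to the solutions of $F(\pi-z)=2\log c$.

The function $F$ is continuous, and it is positive and strictly increasing on $[\frac\pi2,\pi-\mu)$. By \eqref{balance}, it tends to $0$ as $z\to\mu$. On $(\mu,\frac\pi2)$ the variable $x=\phi(z)$ increases, and
\[
\frac{dF}{dx}=\frac1x\bigg(\frac1{\sqrt{P(x)}}-\frac1{\sqrt{P(-x)}}\bigg)
\]
has the sign of $P(-x)-P(x)=2x(\kappa x^2-q)$. By Proposition \ref{sign} below, $q>0$ if and only if $\mu<\frac\pi3$.

If $q\le0$, then $F$ is positive and strictly increasing, so the two equations have at most one solution between them. If $q>0$, then $F$ first decreases from $0$ and afterwards increases to positive values, so it has exactly one zero. For $c=1$ this zero gives exactly two pairs, $(z,w)$ and $(\pi-z,-w)$, with $z<\frac\pi2$ and $w<0$. They give two lines, $u=u^*<\frac\pi4$ and $u=\frac\pi2-u^*$.

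For $c=1$ the map $z\mapsto\ell_+-z$ preserves $\phi$ and inverts $|g|$, so it preserves $\rho$. It exchanges the two lines, and therefore their radii $\rho^2/|\rho_u|$ agree.

For the centers we recover a formula of \cite{W92}. Differentiate $\langle\Psi-O,\Psi_v\rangle=0$ in $u$, using $\Psi-O=\nu/h$ and $\rho\Psi_{uv}=\rho_v\Psi_u+\rho_u\Psi_v$. This gives $h\langle O',\Psi_v\rangle=\rho_v\sin\theta$. Differentiating \eqref{riccati} in $v$ gives $2h\rho_v=\sin\theta\Im S=-\kappa\sin\theta\,\langle e_3,\Psi_v\rangle$. The vectors $\Psi_v$ span $\R^3$ along a non-planar line, so
\[
O'(u)=-\frac{\kappa\sin^2\theta}{2h^2}\,e_3.
\]
This has a fixed sign and is non-zero at $u^*$, so the two centers differ.

Finally, if $\mu=\frac{\pi m}{2n}$, then $n(\ell_+-\ell_-)$ is an imaginary period of $\Psi$. So the closed strip between the two lines descends to a compact annulus.
\end{proof}

\section{Appendix}

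The sign condition of \cite{T} is $\wp''(\mu)<0$, that is, $q>0$. It was observed there numerically for $\tau<1/\sqrt3$.

\begin{prop}\label{sign}
We have $\tau(\frac\pi3)=1/\sqrt3$. For $L=L_{\tau(\mu)}$, the constant $q$ is positive if $\frac\pi4<\mu<\frac\pi3$, zero if $\mu=\frac\pi3$, and negative if $\frac\pi3<\mu<\frac\pi2$.
\end{prop}

\begin{proof}
\emph{The hexagonal lattice.} Let $\tau=1/\sqrt3$ and $\epsilon=e^{2\pi i/3}$. Then $\epsilon L=L$ and $(1-\epsilon)\frac\pi3=\ell_-$, so multiplication by $\epsilon$ fixes $\frac\pi3$ modulo $L$. Let $\eta$ be the real-linear map with $\zeta(z+\ell)=\zeta(z)+\eta(\ell)$ for $\ell\in L$. The function $Z=\zeta-\eta$ is $L$-periodic and equals $U$ on $\R$. Under $z\mapsto\epsilon z$, the functions $Z,\wp,\wp''$ are multiplied by $\epsilon^{-1},\epsilon^{-2},\epsilon^{-4}$. So all three vanish at $\frac\pi3$. Hence $\tau(\frac\pi3)=1/\sqrt3$, and $p=q=0$ there.

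\emph{The sign changes there.} As in Lemma \ref{curve}, let $t(\mu)=\pi\tau(\mu)/8$. Then $\wp''(\mu)=-U_{xxx}(\mu,t(\mu))$. At the hexagonal point,
\[
U=U_{xxx}=0,\qquad U_{xx}=-\wp',\qquad \partial_x^4U=-12\wp\wp'=0,\qquad \partial_x^5U=-12\wp'^2.
\]
So \eqref{burgers} gives $U_{xxxt}=\partial_x^5U+6U_{xx}^2=-6\wp'^2$ at that point. The derivative of $\mu\mapsto\wp''(\mu\,|\,L_{\tau(\mu)})$ at $\frac\pi3$ is therefore $6\wp'^2\,t'(\frac\pi3)>0$. Since $\wp'(\mu)<0$, \eqref{constants} shows that $q$ passes from positive to negative values at $\frac\pi3$.

\emph{There is no other zero.} Suppose that $q=0$. As $r$ is the only real root of $P$, and it is simple,
\[
P(r\xi)=(1-\xi)(1+\xi+D\xi^2)\qquad\text{with } D>\tfrac14.
\]
Substitute $\xi=r/y$ in $I_1$ and $\xi=r/(y+1)$ in $I_2$. We obtain
\[
I_1=\int_1^{r/x}\sqrt{\frac y{y-1}}\,\frac{dy}{\sqrt{y^2+y+D}},\qquad
I_2=\int_{-1}^{r/x-1}\sqrt{\frac{y+1}{y+2}}\,\frac{dy}{\sqrt{y^2+y+D}}.
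\]
Define
\[
V(y)=-\sqrt{\frac{y+1}{y+2}}\quad(-1<y<1),\qquad
V(y)=\sqrt{\frac y{y-1}}-\sqrt{\frac{y+1}{y+2}}\quad(y>1).
\]
Then $V=O(1/y)$ at infinity, and \eqref{balance} becomes
\[
\int_{-1}^\infty V(y)\sqrt{\frac{2+D}{y^2+y+D}}\,dy=0.
\]
The derivative of the square root with respect to $D$ has the sign of $y^2+y-2$. This is negative on $(-1,1)$ and positive on $(1,\infty)$, exactly like $V$. So the integral is strictly increasing in $D$, and at most one $D$ is possible.

The number $D$ determines $P$ up to the changes $P(x)\mapsto P(x/\lambda)$, $\lambda>0$, which correspond to $(L,\mu)\mapsto(\lambda L,\lambda\mu)$. By \eqref{constants}, $P$ determines $\wp,\wp',\wp''$ at $\mu$, and hence the invariants of $L$ and the class of $\mu$. The normalization $L\cap\R=\pi\Z$ fixes $\lambda$. So $q$ vanishes for only one $\mu$, and the proposition follows by continuity.
\end{proof}

\begin{rem}
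The value $\mu=\frac\pi3$ gives $\cW_{2,3,c}$, the only family in Theorem \ref{B} with three ends. Its Weierstrass data are algebraic and explicit: $\phi'^2=1-\kappa\phi^3$ and $g^3=c^3(\phi'-1)/(\phi'+1)$. The second identity holds because both sides have logarithmic derivative $3/\phi$ and equal $c^3$ at $z=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHS} A. I. Bobenko, T. Hoffmann and A. O. Sageman-Furnas, \emph{Isothermic tori with one family of planar curvature lines and area constrained hyperbolic elastica}, arXiv:2312.14956.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CFT} A. V. Corro, W. Ferreira and K. Tenenblat, \emph{Minimal surfaces obtained by Ribaucour transformations}, Geom. Dedicata \textbf{96} (2003), 117--150.

\bibitem{D} H. Dobriner, \emph{Die Minimalfl\"achen mit einem System sph\"arischer Kr\"ummungslinien}, Acta Math. \textbf{10} (1887), 145--152.

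\bibitem{FHM} I. Fern\'andez, L. Hauswirth and P. Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, Arch. Ration. Mech. Anal. \textbf{247} (2023), article 108; arXiv:2208.14998.

\bibitem{HSS} T. Hoffmann, A. O. Sageman-Furnas and G. Szewieczek, \emph{Complete constant mean curvature immersions with vanishing force and torque}, arXiv:2612.37346.

\bibitem{JM} L. P. Jorge and W. H. Meeks III, \emph{The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology \textbf{22} (1983), 203--221.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry, Vol. I}, Interscience, 1963.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. \textbf{172} (2010), 911--954.

\bibitem{O} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

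\bibitem{T} C. A. Toro Cardona, \emph{Singly periodic minimal Wente torus with ends}, arXiv:2607.17379.

\bibitem{W86} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. \textbf{121} (1986), 193--243.

\bibitem{W92} H. C. Wente, \emph{Constant mean curvature immersions of Enneper type}, Mem. Amer. Math. Soc. \textbf{100} (1992), no. 478.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
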